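\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\def\F{\mathcal F}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\cL{\mathcal L}
\def\E{\mathbb E}
\def\Z{\mathbb Z}
\def\bt{\mathbf t}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Prescribed agreements in each letter]{The maximum size of a family of words with a prescribed number of agreements in each letter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frankl and Kupavskii asked how large a family of words of length $n$ over $s$ letters can be if any two of its words share the letter $i$ in at least $t_i$ positions, for every $i$. For $s\ge3$ they gave the answer when $\sum t_i$ is at most about $(1-2/s)n$. Beyond that point the letters compete for positions. Using the shifting method, we prove that a product of Hamming balls is optimal for all $s\ge3$ and all $n$ when two of the $t_i$ are non-zero. For any number of non-zero $t_i$ of linear size, we prove that such a product is optimal up to a factor $1+o(1)$ in the interior of the remaining range.
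\end{abstract}
\maketitle

\section{Introduction}

Let $[s]^n$ be the set of words of length $n$ over the alphabet $[s]=\{1,\dots,s\}$. For a word $x$, let $A_i(x)$ be the set of positions that carry the letter $i$. Given non-negative integers $\bt=(t_1,\dots,t_s)$ with $\sum t_i\le n$, a family $\F\subseteq[s]^n$ is \emph{$\bt$-intersecting} if $|A_i(x)\cap A_i(y)|\ge t_i$ for all $i$ and all $x,y\in\F$, distinct or not. We write $f(n,\bt)$ for the largest size of such a family. Put
\[
V(m,r)=\sum_{i\le r}\binom mi(s-1)^i\qquad\text{and}\qquad w(t,r)=s^{-(t+2r)}V(t+2r,r).
\]
Thus $w(t,r)$ is the density of a Hamming ball of radius $r$ in $[s]^{t+2r}$.

If it does not matter in which letters two words agree, the extremal problem is solved by the following analogue of the Erd\H os--Ko--Rado theorem~\cite{EKR} (see also Frankl and Tokushige~\cite{FT}).

\begin{theorem}[Ahlswede and Khachatrian~\cite{AK98}]\label{thm:AK}
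Let $s\ge3$ and $1\le t\le n$. If any two words of $\F\subseteq[s]^n$ agree in at least $t$ positions, then $|\F|\le s^n\max\{w(t,r):t+2r\le n\}$.
\end{theorem}

Frankl and Kupavskii~\cite{FK} raised the version in which each letter has its own requirement.

\begin{question}\label{q}
What is the value of $f(n,\bt)$?
\end{question}

The natural candidates reserve a block of positions for each letter.

\begin{definition}
Let $r_1,\dots,r_s\ge0$ satisfy $\sum(t_i+2r_i)\le n$, and let $X_1,\dots,X_s\subseteq[n]$ be disjoint sets with $|X_i|=t_i+2r_i$. The corresponding \emph{product of balls} is
\[
\{x\in[s]^n:\ |A_i(x)\cap X_i|\ge t_i+r_i\text{ for all }i\}.
\]
It is $\bt$-intersecting and has $s^n\prod_iw(t_i,r_i)$ members. We write $M(n,\bt)$ for the largest size of a product of balls.
\end{definition}

Question~\ref{q} was answered in~\cite{FK} when there is room for every letter to take its best ball.

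\begin{theorem}[Frankl and Kupavskii~\cite{FK}]\label{thm:FK}
Let $s\ge3$, and let $r_i^*$ maximize $w(t_i,r)$. If $\sum(t_i+2r_i^*)\le n$, then $f(n,\bt)=M(n,\bt)$.
\end{theorem}

Since $r_i^*=t_i/(s-2)+O(1)$, the hypothesis amounts to $\sum t_i\le(1-2/s)n+O(1)$. For $s=3$ it holds for about $1/27$ of all vectors $\bt$. The proof uses a correlation inequality that treats each letter as if it had all $n$ positions to itself, so it cannot detect a shortage of positions. Our first result removes the hypothesis when two letters are constrained.

\begin{theorem}\label{thm:two}
Let $s\ge3$, $t_1,t_2\ge1$, $n\ge t_1+t_2$ and $\bt=(t_1,t_2,0,\dots,0)$. Then
\[
f(n,\bt)=s^n\max\{w(t_1,r_1)\,w(t_2,r_2):\ t_1+t_2+2r_1+2r_2\le n\}.
\]
\end{theorem}

For three or more constrained letters we do not obtain the exact value, but we determine it asymptotically.

\begin{theorem}\label{thm:all}
For every $s\ge3$ and $\eta>0$ there is $n_0$ such that the following holds for $n\ge n_0$. If each $t_i$ is either $0$ or at least $\eta n$, and $(1-2/s+\eta)n\le\sum t_i\le(1-\eta)n$, then
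\[
M(n,\bt)\le f(n,\bt)\le(1+\eta)M(n,\bt).
\]
\end{theorem}

Together, Theorems~\ref{thm:FK} and~\ref{thm:all} give $f(n,\bt)$ up to a factor $1+o(1)$ for all but a vanishing proportion of the vectors $\bt$.

The proof of Theorem~\ref{thm:two} uses shifting in a way that resembles its use by Han and Kohayakawa~\cite{HK}, following Frankl and F\"uredi~\cite{FF}: freeze a few elements, shift only the others, and count the family through its traces. We keep one frozen set for each letter and enlarge these sets, one position at a time, until nothing is left to shift. The exchanges that do this are randomized versions of the generating set and pushing--pulling arguments of Ahlswede and Khachatrian~\cite{AK97,AK99}. In the proof of Theorem~\ref{thm:all}, the blocks are located by a sequential coupling in the style of Marton~\cite{Marton}.

For $s=2$, Question~\ref{q} is the intersection--union problem, for which Frankl conjectured that a product of balls is optimal. This was proved for $\min\{t_1,t_2\}=1$ by Frankl~\cite{Fr75}, for $n-t_1-t_2\le3$ by Bang, Sharp and Winkler~\cite{BSW}, and for $n$ large in terms of $t_1,t_2$ by Chang, Frankl and Wang~\cite{CFW}. We do not treat $s=2$ here. A cross-intersecting form of Question~\ref{q} is studied in~\cite{cross}.

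\section{Proof of Theorem~\ref{thm:two}}

Only the upper bound needs proof. Put $p=1/s\le1/3$, $q=1-p$, and $b_N(y)=\binom Nyp^yq^{N-y}$, which is $0$ for $y\notin[0,N]$. All congruences are modulo $2$, and $z+i$ stands for $z\cup\{i\}$.

\subsection{Two binomial estimates}
For integers $y\le N$ let
\[
\mu_N(y)=\sum_{i\ge1}\Big(\frac pq\Big)^i\prod_{l=0}^{i-1}\frac{\max\{y-l,0\}}{N-y+1+l}.
\]
Every factor is non-negative, non-decreasing and convex in $y$, and hence so is $\mu_N$. For $0\le y\le N$ we have $\Pr(\Bin(N,p)>N-y)=\mu_N(y)b_N(N-y)$.

\begin{fact}\label{fact:gamma}
Let $t\ge1$, $r\ge0$ and $\ell=t+2r$. Put $\pi=\frac{r+1}{\ell+1}$, $\mu=\mu_{\ell+1}(r+1)$ and $1+\gamma=\frac{w(t,r+1)}{w(t,r)}$. Then $1+\gamma=\frac{\mu+p}{\mu+\pi}$, so $\gamma>0$ if and only if $\pi<p$. In that case
\begin{equation}\label{eq:gamma}
\frac{pq}{\pi(1-\pi)}-1\le\gamma\le\frac29\Big(\frac1\pi-3\Big).
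\end{equation}
\end{fact}

\begin{proof}
With $k=t+r$ we have
\begin{align*}
w(t,r)&=\Pr(\Bin(\ell,p)\ge k)=(\mu+\pi)b_{\ell+1}(k),\\
w(t,r+1)&=\Pr(\Bin(\ell+2,p)\ge k+1)=(\mu+p)b_{\ell+1}(k).
\end{align*}
Let $\pi<p$. The first term of $\mu$ is at least $p\pi/q$, so $\gamma\le q(p/\pi-1)\le\frac29(1/\pi-3)$. The $i$th term is at most $\big(\frac{p\pi}{q(1-\pi)}\big)^i$, so $\mu\le p\pi/(q-\pi)$. This gives the lower bound.
\end{proof}

\subsection{Configurations}
Let $B$ be a finite ordered set. A function $G$ on $2^B$ is \emph{odd} if $G(B\setminus z)=-G(z)$ for all $z$. Let $\cL(B)$ be the set of odd functions $G:2^B\to\frac12\Z$ with $0\le G(z+i)-G(z)\le1$ for all $z$ and $i$. It contains $\sigma_B(z)=|z|-|B|/2$, and it is mapped to itself by $G\mapsto\sigma_B-G$.

\begin{fact}\label{fact:rep}
If $G\in\cL(B)$, then $|z\cap z'|\ge G(z)+G(z')$ for all $z,z'\subseteq B$. Conversely, if $\A\subseteq2^B$ is non-empty and $|z\cap z'|\ge t$ for all $z,z'\in\A$, then some $G\in\cL(B)$ is at least $t/2$ on $\A$.
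\end{fact}

\begin{proof}
We have $G(z)\le G(B\setminus z')+|z\cap z'|$. For the converse take $G(z)=\frac12(\delta(B\setminus z)-\delta(z))$, where $\delta(z)=\min_{A\in\A}|A\setminus z|$.
\end{proof}

Let $\varphi$ be $0$ on $(-\infty,-1]$, $p$ at $-1/2$, and $1$ on $[0,\infty)$. For $\ell\ge0$ and $v\in\frac12\Z$ define
\[
P_\ell(v)=\E\,\varphi\big(\Bin(\ell,p)-\ell/2+v-t_1/2\big),
\]
and define $Q_\ell(v)$ in the same way with $t_2$. Call $v$ a \emph{node} of $P_\ell$ if $y=(\ell+t_1)/2-v$ is an integer. In that case $P_\ell(v)=\Pr(\Bin(\ell,p)\ge y)$. From the definition,
\begin{align}
P_{\ell+1}(v)&=qP_\ell(v-\tfrac12)+pP_\ell(v+\tfrac12)&&\text{for all }v,\label{eq:P1}\\
P_{\ell+1}(v)&=P_\ell(v)&&\text{if $v$ is not a node of }P_\ell.\label{eq:P2}
\end{align}
In particular, $P_\ell(0)$ is either $0$ or equal to $w(t_1,r)$ with $t_1+2r\in\{\ell,\ell+1\}$. The same remarks apply to $Q_\ell$.

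A \emph{configuration} is a tuple $(a,c,B,G,H)$ with integers $a,c\ge0$ and $G,H\in\cL(B)$. Its \emph{value} is
\[
\E\big[P_a(G(A_1))\,Q_c(H(A_2))\big],
\]
where $A_i=A_i(x)$ for a uniformly random $x\in[s]^B$. One should think of $a+1$ frozen positions that serve only the letter $1$ and $c+1$ that serve only the letter $2$. The factors $P_a$ and $Q_c$ count the extensions of a trace on $B$ to these positions. Interchanging the two letters and reversing the order of $B$ is a symmetry of the whole setting.

We say that $(G,H)$ is \emph{shifted} if $G(z+i)\ge G(z+i')$ and $H(z+i)\le H(z+i')$ whenever $i<i'$ and $i,i'\notin z$.

\begin{fact}\label{fact:shift}
Let $P$ and $Q$ be non-decreasing. Any $G,H\in\cL(B)$ can be rearranged into a shifted pair in $\cL(B)$ without decreasing $\E[P(G(A_1))Q(H(A_2))]$.
\end{fact}

\begin{proof}
Fix $i<i'$. For every $z$, put the values of $G$ at $z+i$ and $z+i'$ in the required order, and do the same for $H$. Taking maxima and minima in this way preserves membership in $\cL(B)$. Fix the letters outside $\{i,i'\}$. The total contribution of the words with $\{x_i,x_{i'}\}\ne\{1,2\}$ is unchanged. That of the other two words does not decrease, by the rearrangement inequality. Each non-trivial step decreases $\sum_z(G(z)-H(z))\sum_{i\in z}i$, so the process ends.
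\end{proof}

Theorem~\ref{thm:two} will follow from the next statement, in which an empty maximum is $0$.

\begin{proposition}\label{prop:main}
If $L=a+c+|B|\not\equiv t_1+t_2$, then the value of $(a,c,B,G,H)$ is at most
\[
\max\{w(t_1,r_1)w(t_2,r_2):t_1+t_2+2r_1+2r_2\le L+2\}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Appending a free position changes neither the density of a family nor, when $n\equiv t_1+t_2$, the maximum in the theorem. So assume $n\not\equiv t_1+t_2$.

Let $\F$ be non-empty and $\bt$-intersecting. By Facts~\ref{fact:rep} and~\ref{fact:shift}, we may assume that $\F$ consists of all $x$ with $G(A_1(x))\ge t_1/2$ and $H(A_2(x))\ge t_2/2$, for a shifted pair in $\cL([n])$. Then $\F$ is closed under exchanging a letter $2$ with a letter $1$ in a later position.

Suppose that $x,y\in\F$ both begin with $2$. They share the letter $1$ in some position $i>1$. Exchanging positions $1$ and $i$ in $x$ destroys the agreement in position $1$ and creates no new one. Hence any two words of $\F$ share the letter $2$ at least $t_2$ times in $\{2,\dots,n\}$. Likewise they share the letter $1$ at least $t_1$ times in $[n-1]$. Let $g\in\cL([n-1])$ and $h\in\cL(\{2,\dots,n\})$ be given by Fact~\ref{fact:rep} for these traces.

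We freeze the positions $1$ and $n$. For $z\subseteq B=\{2,\dots,n-1\}$, let $G'(z)$ be $\frac12(g(z)+g(z+1))$ rounded towards $0$ to a multiple of $1/2$. Then $G'\in\cL(B)$. If $g(z)\ge t_1/2$ then $G'(z)\ge t_1/2$, and if $g(z+1)\ge t_1/2$ then $G'(z)\ge(t_1-1)/2$. So, given the letters on $B$, the event $g\ge t_1/2$ depends only on $x_1$ and has probability at most $P_0(G'(A_1))$. Define $H'$ from $h$ and the position $n$ in the same way. Then $|\F|/s^n$ is at most the value of $(0,0,B,G',H')$, and Proposition~\ref{prop:main} applies with $L=n-2$.
\end{proof}

\subsection{Freezing one more position}
Let $(G,H)$ be shifted, let $j=\min B$ and put $B'=B\setminus\{j\}$. For $K\in\{G,\sigma_B-H\}$ and $z\subseteq B'$ write
\[
K_0(z)=K(z),\qquad K_1(z)=K(z+j),\qquad \bar K(z)=\tfrac12(K_0(z)+K_1(z)).
\]
We define $H_0$ and $H_1$ in the same way. A \emph{target} is an odd non-decreasing function $T:2^{B'}\to\frac12\Z\cup\{\pm\infty\}$. Let $K^T(z)$ be the point of the interval $[K_1(z)-\frac12,K_0(z)+\frac12]$ nearest to $T(z)$.

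\begin{fact}\label{fact:target}
For every target $T$ we have $K^T\in\cL(B')$.
\end{fact}

\begin{proof}
Clearly $K^T$ is odd and non-decreasing. Shiftedness gives $K_0(z+i)\le K_1(z)$, so
\[
K^T(z+i)\le K_0(z+i)+\tfrac12\le K_1(z)+\tfrac12\le K^T(z)+1.\qedhere
\]
\end{proof}

The next lemma adds $j$ to the frozen set of the letter $1$. Put $\bar P(z)=qP_a(G_0(z))+pP_a(G_1(z))$.

\begin{lemma}\label{lem:absorb}
There is a random target $T$ for which $\hat P(z)=\E P_{a+1}(G^T(z))$ has the following properties.
\begin{itemize}
\item[$(i)$] If $G_0(z)=G_1(z)=0$, then $\hat P(z)=P_{a+1}(0)$. Otherwise $\hat P(z)\ge\bar P(z)$.
\item[$(ii)$] Suppose $a=t_1+2r$ with $r\ge0$, and that $\gamma=w(t_1,r+1)/w(t_1,r)-1$ is positive. If $G_0(z)<0$, then $\hat P(z)\ge\frac{5+9\gamma}4P_a(G_0(z))$.
\item[$(iii)$] If $G$ is integer-valued, then $G^T$ takes no non-zero integer value.
\end{itemize}
\end{lemma}

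\begin{proof}
Write $t=t_1$. For a node $v$ of $P_\ell$ with $y=(\ell+t)/2-v$, let $\alpha_\ell(v)$ be the point of $[0,1]$ nearest to $1-y/(\ell+1)$. For positive $k\in\frac14\Z$, put $\alpha(k)=\alpha_a(v)$ if $k$ is within $1/4$ of a node $v$ of $P_a$, and $\alpha(k)=\alpha_{a+1}(k)$ otherwise. Before truncation, the successive values of $\alpha$ have the form $\frac i{a+1},\frac{i+1}{a+2},\frac{i+1}{a+1}$. Hence $\alpha$ is non-decreasing.

Take $\vartheta$ uniform in $(0,1)$. Let $T=\infty\cdot\sgn\bar G$ if $\bar G\ne0$ and $\vartheta<\alpha(|\bar G|)$, and let $T=0$ otherwise. If $\bar G=0$, then $G^T=0$. If $\bar G\ne0$, then $G^T$ is an end of its interval. It is the upper end with probability $\alpha(\bar G)$ when $\bar G>0$, and with probability $1-\alpha(-\bar G)$ when $\bar G<0$. This proves $(iii)$ and the first part of $(i)$.

If $G_1=G_0+1$, then $\hat P=\bar P$ by~\eqref{eq:P1}. Next let $G_0=G_1=v\ne0$ be a node of $P_\ell$, where $\ell=a$, and put $N=\ell+1$ and $y=(\ell+t)/2-v$. By~\eqref{eq:P1} and~\eqref{eq:P2}, the upper end exceeds $\bar P$ in weight by $pb_\ell(y-1)=b_N(y)y/N$, and the lower end falls short by $qb_\ell(y)=b_N(y)(N-y)/N$. So, if the upper end has probability $\xi$, then $\hat P-\bar P=b_N(y)(\xi-1+y/N)$. With our probabilities,
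\begin{equation}\label{eq:gain}
\hat P-\bar P=\begin{cases}0&\text{if }v>0,\\ (t-1)b_N(y)/N&\text{if }v<0.\end{cases}
\end{equation}
(When $\alpha_\ell(|v|)$ is truncated, $b_N(y)=0$.) If $G_0=G_1=v\ne0$ is not a node of $P_a$, then by~\eqref{eq:P2} the same calculation holds with $\ell=a+1$.

Finally, suppose $(G_0,G_1)$ is $(v,v+\frac12)$ or $(v-\frac12,v)$ for a node $v$ of $P_a$, possibly $v=0$. The excess and the shortfall are those computed above, multiplied by $q$ in the first case and by $p$ in the second. So $\hat P-\bar P$ is $q$ or $p$ times the first line of~\eqref{eq:gain} if $\bar G>0$, and $q$ or $p$ times the second line if $\bar G<0$. This proves $(i)$.

For fixed $\vartheta$, the number $G^T$ is a non-decreasing function of $(G_0,G_1)$. So it suffices to prove $(ii)$ when $G_0=G_1=v<0$. With $\ell\in\{a,a+1\}$ and $y$ as above, we have $y>t+r$ and $\ell-y\le r$. We may assume $y\le\ell$, since otherwise $P_a(v)=0$. Put $\omega=(t-1)/(r+1)$. For $i\ge y$,
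\[
\frac{b_\ell(i+1)}{b_\ell(i)}\le\frac pq\cdot\frac{r+1}{t+r}=\frac p{q(\omega+1)}.
\]
Since $P_a(v)=\sum_{i\ge y}b_\ell(i)$, it follows from~\eqref{eq:gain} that
\[
\frac{\hat P-\bar P}{P_a(v)}=\frac{(t-1)q}{\ell+1-y}\cdot\frac{b_\ell(y)}{P_a(v)}\ge\omega\Big(q-\frac p{\omega+1}\Big)\ge\frac{2\omega-1}3.
\]
In Fact~\ref{fact:gamma} we have $1/\pi=\omega+2$. So $\omega>1$, and~\eqref{eq:gamma} gives $(1+9\gamma)/4\le(2\omega-1)/4$. This proves $(ii)$.
\end{proof}

We must also make the letter $2$ independent of $j$. From now on let $K=\sigma_B-H$ and $u=\sigma_{B'}$. Given a random target $T'$, independent of $T$, put $H'=u-K^{T'}\in\cL(B')$. Then $H_0\le H'\le H_1$, and the target value $-\infty$ gives $H'=H_1$. Define $F(z)$ and $\kappa(z)\in[0,1]$ by
\[
F=Q_c(H_1)-Q_c(H_0),\qquad \E Q_c(H')=Q_c(H_0)+\kappa F,
\]
with $\kappa=1$ if $F=0$.

Condition on the sets $A,z\subseteq B'$ of positions of the letters $1$ and $2$. The contribution to the value of $(a,c,B,G,H)$ is $\bar P(A)Q_c(H_0(z))+pP_a(G_0(A))F(z)$. The expected contribution to the value of $(a+1,c,B',G^T,H')$ is $\hat P(A)(Q_c(H_0(z))+\kappa(z)F(z))$. Hence some outcome has at least the original value, provided that for all disjoint $A,z\subseteq B'$,
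\begin{equation}\label{eq:key}
\big(\hat P(A)-\bar P(A)\big)Q_c(H_0(z))+\big(\hat P(A)\kappa(z)-pP_a(G_0(A))\big)F(z)\ge0.
\end{equation}
If $P_{a+1}(0)\ge P_a(0)$, then $\hat P\ge\bar P\ge P_a(G_0)$ everywhere. In that case \eqref{eq:key} holds whenever $\kappa(z)\ge p$.

One more normalization will be useful. For $G\in\cL(B)$ and a new element $e$, define $G^\sharp\in\cL(B+e)$ by $G^\sharp(z)=\lfloor G(z)\rfloor$ and $G^\sharp(z+e)=\lceil G(z)\rceil$. If $\ell\equiv t_1$, then \eqref{eq:P1} and~\eqref{eq:P2} give
\begin{equation}\label{eq:sharp}
P_\ell(G(z))=qP_\ell(G^\sharp(z))+pP_\ell(G^\sharp(z+e)).
\end{equation}

\begin{lemma}\label{lem:lattice}
If $c\ge1$ and $c\equiv t_2$, then, without changing $a,c,B$ or decreasing the value, we may assume that $(G,H)$ is shifted and that $H$ takes no non-zero integer value.
\end{lemma}

\begin{proof}
Add $e$ as the last element of $B$, and extend $G$ so that it does not depend on $e$. We have $Q_{c-1}=Q_c$ on the integers. By~\eqref{eq:sharp} for $Q$, the configuration $(a,c-1,B+e,G,H^\sharp)$ therefore has the same value. Shift it. The first function remains independent of $e$, because it is non-decreasing and $e$ is last. Now apply Lemma~\ref{lem:absorb} to the letter $2$ and the position $e$. As $Q_c(0)=Q_{c-1}(0)$, part $(i)$ shows that some outcome loses nothing, and part $(iii)$ gives the required values. Finally, shift again.
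\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}
We use induction on $|B|$. If $B=\emptyset$, the value is $P_a(0)Q_c(0)$ and we are done. Otherwise assume that $(G,H)$ is shifted. The step described above preserves $L$, so it is enough to find $T'$ satisfying~\eqref{eq:key}. We use repeatedly that
\begin{equation}\label{eq:anti}
\bar G(A)\le\bar G(B'\setminus z)=-\bar G(z)\qquad\text{for disjoint }A,z\subseteq B'.
\end{equation}

\medskip\noindent\textbf{Case 1.} $a\not\equiv t_1$. Here $P_{a+1}(0)=P_a(0)$. Also $|B'|+c\not\equiv t_2$, so $u(z)$ is never a node of $Q_c$. Let $T'$ be $0$ or $\infty\cdot\sgn\bar K$, each with probability $1/2$ (with $\infty\cdot0=0$). If $\bar K(z)\ne0$, then $H'$ is $H_0$ or $H_1$ with equal probability. If $\bar K(z)=0$, then either $H_0=H_1$, or $(H_0,H',H_1)=(u-\frac12,u,u+\frac12)$ and $\kappa\ge p$ by~\eqref{eq:P1} and~\eqref{eq:P2}. So $\kappa\ge p$ throughout.

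\medskip\noindent\textbf{Case 2.} $a\equiv t_1$ and $a<t_1$. Here $P_a(0)=0$. Take $T'=\infty\cdot\sgn\bar G$. If $\bar G(z)<0$, then $\kappa(z)=1$. Otherwise $G_0(A)\le0$ by~\eqref{eq:anti}, so $P_a(G_0(A))=0$. In both cases \eqref{eq:key} holds.

\medskip
By symmetry we may now assume that $a=t_1+2r_1$ and $c=t_2+2r_2$ with $r_1,r_2\ge0$. Then $|B'|$ is even and $u$ is integer-valued. Let $\pi_i,\gamma_i$ be the numbers of Fact~\ref{fact:gamma} for $(t_i,r_i)$. Again by symmetry, assume $\gamma_1\ge\gamma_2$, and write $\gamma=\gamma_1$.

\medskip\noindent\textbf{Case 3.} $\gamma\le0$. The ratio $(r+1)/(t+2r+1)$ is non-decreasing in $r$. By Fact~\ref{fact:gamma}, $w(t_i,r)$ therefore attains its maximum at some $r\le r_i$, for $i=1,2$. The conditional expectation of $Q_c(H(A_2))$ given $A_1$ is a decreasing function of $A_1$. By Harris's inequality~\cite{Harris}, the value is at most $\E P_a(G(A_1))\cdot\E Q_c(H(A_2))$.

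Let $C$ be a set of $a$ new positions. By~\eqref{eq:sharp}, the first factor is the density of the words on $C\cup B\cup\{e\}$ whose set of $1$'s satisfies $\sigma_C+G^\sharp\ge t_1/2$. Any two such words agree in at least $t_1$ positions, by Fact~\ref{fact:rep}. So Theorem~\ref{thm:AK} bounds this factor by $\max_rw(t_1,r)$. The second factor is bounded in the same way, and the proposition follows in this case.

\medskip\noindent\textbf{Case 4.} $\gamma>0$. Now $P_{a+1}(0)=(1+\gamma)P_a(0)$. We may assume the conclusion of Lemma~\ref{lem:lattice}. Put
\[
N=|B'|+c+1,\qquad \pi=\frac{|B'|/2+r_2+1}N\ge\pi_2,\qquad X=\{z:K_0(z)=K_1(z)=0\}.
\]

We first define a preliminary target. Choose $\theta\in\{\frac12,\infty\}$ uniformly. Choose a function $\zeta$ as follows: for each $i\in B'$ it is $z\mapsto\mathbf 1[i\in z]-\frac12$ with probability $1/N$, and it is $0$ or $\frac12\sgn\bar K$ with probability $(c+1)/(2N)$ each. Let the target be $\theta$ where $K_1\ge1$, let it be $-\theta$ where $K_0\le-1$, and let it be $\zeta$ elsewhere.

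We claim that this target gives $\kappa=\pi$ on $X$ and $\kappa=1/2$ off $X$, wherever $F>0$. This is clear if $K_1\ge1$ or $K_0\le-1$. Recall that $K_0=u-\frac12-H_0$ and $K_1=u+\frac12-H_1$. As $H$ has no non-zero integer value, the pairs $(K_0,K_1)=\pm(\frac12,\frac12)$ do not occur. For the same reason $(0,\frac12)$ and $(-\frac12,0)$ occur only when $u=0$, and then each end of the interval has probability $1/2$. The pair $(-\frac12,\frac12)$ has $F=0$.

It remains to consider $z\in X$, where $(H_0,H_1)=(u-\frac12,u+\frac12)$. With $y=r_2+1+u$ we have $F=b_{c+1}(c+1-y)$. If $F>0$, then
\begin{equation}\label{eq:X}
Q_c(H_0)=\mu_{c+1}(y)F\qquad\text{and}\qquad Q_c(u)=Q_c(H_0)+\frac y{c+1}F.
\end{equation}
There are $|B'|/2-u$ elements $i\notin z$, and each of them gives $H'=H_1$. Hence $\kappa=(|B'|/2-u+y)/N=\pi$, as claimed.

If $\pi\ge p$ we are done. So let $\pi<p$, and put
\[
m^*=\frac{p-\pi}{1-\pi}\le\frac13,\qquad \mu(u)=\mu_{c+1}(r_2+1+u).
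\]
Define
\[
m(z)=\begin{cases}
m^*&\text{if }\bar G(z)<0,\\[2pt]
\min\Big\{m^*,\dfrac{\gamma(\mu(0)-\mu(u))}{(1+\gamma)(1-\pi)}\Big\}&\text{if }\bar G(z)=0\text{ and }u=u(z)<0,\\[6pt]
0&\text{otherwise.}
\end{cases}
\]
This function is non-increasing, and it is never positive at both $z$ and $B'\setminus z$. Take an independent uniform $\vartheta'\in(0,1)$. Obtain $T'$ from the preliminary target by changing it to $-\infty$ where $m(z)>\vartheta'$, and to $+\infty$ on the complements of these sets. Then $T'$ is a target. Off $X$ we have $\kappa\ge(1-m^*)/2\ge1/3\ge p$. So we need to check~\eqref{eq:key} only for $z\in X$ with $F(z)>0$. There
\begin{equation}\label{eq:kappa}
\kappa(z)=\pi+(1-\pi)m(z)-\pi m(B'\setminus z)\ge(1-m^*)\pi=\frac{q\pi}{1-\pi}.
\end{equation}
If $\bar G(z)<0$, then $\kappa(z)=p$ and we are done. So let $\bar G(z)\ge0$. By~\eqref{eq:anti}, either $G_0(A)<0$, or else $G_0(A)=G_1(A)=0$ and $\bar G(z)=0$.

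Suppose that $G_0(A)<0$. Put $\psi=\pi_2(1-\pi_2)$. Since $\pi_2\le\pi<p$, inequality~\eqref{eq:gamma} gives $pq/\psi\le1+\gamma_2\le1+\gamma$. Using~\eqref{eq:kappa} and $(1-\pi_2)^2\le1-2\psi$, we obtain
\[
\frac p{\kappa(z)}\le\frac{p(1-\pi_2)^2}{q\psi}\le\frac{1+\gamma}{q^2}-\frac{2p}q=1+\frac{\gamma+p^2}{q^2}\le\frac{5+9\gamma}4.
\]
By Lemma~\ref{lem:absorb}, both terms of~\eqref{eq:key} are non-negative.

Finally, suppose that $G_0(A)=G_1(A)=0$ and $\bar G(z)=0$. By~\eqref{eq:X}, inequality~\eqref{eq:key} reduces to
\begin{equation}\label{eq:last}
\gamma\mu(u)+(1+\gamma)\kappa(z)\ge p.
\end{equation}
For $u=0$ we have $\kappa=\pi$, and by Fact~\ref{fact:gamma} the left side is at least $\gamma_2\mu(0)+(1+\gamma_2)\pi_2=p$. For $u<0$, either $m(z)=m^*$ and $\kappa=p$, or the left side is the same as for $u=0$. For $u>0$, the convexity of $\mu$ and $\pi\le1-\pi$ give
\[
(1+\gamma)\pi m(B'\setminus z)\le\gamma(\mu(0)-\mu(-u))\le\gamma(\mu(u)-\mu(0)),
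\]
so the left side is at least its value for $u=0$. This proves~\eqref{eq:last}, and with it Proposition~\ref{prop:main}.\qed

\section{Proof of Theorem~\ref{thm:all}}

All asymptotic notation in this section is for $n\to\infty$, uniformly in $\bt$ for fixed $s$ and $\eta$. Logarithms are natural, and $d(x,y)$ is the Hamming distance. Assume that $t_1,\dots,t_k$ are the non-zero entries of $\bt$. Put $S_i=\{i\}$ for $i<k$ and $S_k=\{k,\dots,s\}$. We use only that any two words of $\F$ agree in at least $t_i$ positions with a letter from $S_i$, for each $i\le k$.

Write $n-\sum t_i=2r+\epsilon=2\rho n$ with $r\in\Z$ and $\epsilon\in\{0,1\}$. Then $\eta/2\le\rho\le1/s-\eta/2$. Put
\[
\lambda=\frac{(s-1)(1-\rho)}\rho,\qquad
\Lambda=\prod_{i\le k}\frac1{1-1/\lambda}\Big(\frac{2\pi\rho(1-\rho)t_i}{1-2\rho}\Big)^{-1/2},
\]
where $\pi$ now has its usual meaning. Choose radii $r_i=\rho t_i/(1-2\rho)+O(1)$ with sum $r$. Near the top, the terms of $V(t_i+2r_i,r_i)$ grow with ratio $\lambda+o(1)$. So the local limit theorem for the binomial distribution gives
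\begin{equation}\label{eq:lower}
M(n,\bt)\ge(1-o(1))\,\Lambda\,\lambda^r(1-\rho)^{-(n-\epsilon)}s^\epsilon.
\end{equation}
Let $\F$ be $\bt$-intersecting with $|\F|\ge M(n,\bt)$. We show that $|\F|$ is at most $1+o(1)$ times the right side of~\eqref{eq:lower}.

\subsection{Locating the blocks}
Let $\nu_a$ be the distribution on $[s]$ that gives mass $1-\rho$ to $a$ and mass $\rho/(s-1)$ to each other letter. We write $\mathsf H$ for entropy and $\mathsf D$ for relative entropy.

For distributions $\alpha,\beta$ on $[s]$, put $g=\sum_a\max\{\alpha_a+\beta_a-1,0\}$. At most one term of this sum is positive. By Hall's theorem, $\alpha$ and $\beta$ have a coupling in which the two letters are equal with probability exactly $g$. If $g=\alpha_a+\beta_a-1>0$, then in this coupling at least one of the two letters is always $a$. Define
\[
\Delta(\alpha,\beta)=\log\lambda-2\log(1-\rho)-\mathsf H(\alpha)-\mathsf H(\beta)-g\log\lambda.
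\]
If $g=\alpha_a+\beta_a-1>0$, then $\Delta=\mathsf D(\alpha\|\nu_a)+\mathsf D(\beta\|\nu_a)$. If $g=0$, then $\Delta\ge\log\frac{s-1}{s^2\rho(1-\rho)}$, which is bounded below by a positive constant.

For $x\in\F$, let $\alpha_j^\F(x)$ be the law of the $j$th letter of a uniform word of $\F$, conditioned on its first $j-1$ letters being those of $x$. Let $c_j(x)$ be a most likely letter under this law, and let $c(x)=(c_1(x),\dots,c_n(x))$.

Call $\A\subseteq\F$ \emph{heavy} if $|\A|\ge|\F|/n^{k+1}$. Given heavy $\A$ and $\B$, generate uniform words $x\in\A$ and $y\in\B$ one position at a time. At step $j$, couple the conditional laws $\alpha_j$ and $\beta_j$ as above, and put $\Delta_j=\Delta(\alpha_j,\beta_j)$. Say that the step is \emph{good for $a$} if $\alpha_j(a)+\beta_j(a)>1$ and $c_j(x)=c_j(y)=a$.

\begin{lemma}\label{lem:couple}
We have $\sum_j\E\Delta_j=O(\log n)$. The expected number of steps that are good for no letter is $O(\log n)$. In particular, $\E\,d(c(x),c(y))=O(\log n)$.
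\end{lemma}

\begin{proof}
The words $x$ and $y$ agree in at least $(1-2\rho)n$ positions. By the chain rule and~\eqref{eq:lower},
\[
\sum_j\E\Delta_j\le2\rho n\log\lambda-2n\log(1-\rho)-\log(|\A||\B|)=O(\log n).
\]
The chain rule also gives $\sum_j\E\,\mathsf D(\alpha_j\|\alpha_j^\F(x))=\log(|\F|/|\A|)=O(\log n)$, and similarly for $y$. Suppose that $\Delta_j$ and these two relative entropies are all below a small constant. Then $g>0$, with some letter $a$. By Pinsker's inequality, both $\alpha_j^\F(x)$ and $\alpha_j^\F(y)$ are close to $\nu_a$. As $1-\rho>2/3$, the step is good for $a$.
\end{proof}

\begin{lemma}\label{lem:centre}
There is a word $c$ such that $\F'=\{x\in\F:d(c(x),c)\le\log^3n\}$ has at least $(1-1/n)|\F|$ members.
\end{lemma}

\begin{proof}
For signs $\xi_{j,a}\in\{\pm1\}$, put $\phi(x)=\sum_j\xi_{j,c_j(x)}$. Apply Lemma~\ref{lem:couple} to the tenth of $\F$ with the smallest values of $\phi$ and the tenth with the largest. It follows that the remaining values lie in an interval of length $C\log n$, where $C$ does not depend on the signs. Hence independent uniform $x,x'\in\F$ satisfy $|\phi(x)-\phi(x')|\le C\log n$ with probability at least $0.6$.

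Now choose the signs at random. For fixed $x,x'$, the difference $\phi(x)-\phi(x')$ is a sum of $2d(c(x),c(x'))$ independent signs. If $d(c(x),c(x'))>C'\log^2n$ for a suitable constant $C'$, it lies in $[-C\log n,C\log n]$ with probability at most $0.1$. So $d(c(x),c(x'))\le C'\log^2n$ for at least half of the pairs. Therefore, for some word $c$, at least half of $\F$ satisfies $d(c(x),c)\le C'\log^2n$. By Lemma~\ref{lem:couple} applied to this half, $\F\setminus\F'$ is not heavy.
\end{proof}

Fix this $c$. Let $X_i=\{j:c_j\in S_i\}$ and $n_i=|X_i|$. An \emph{error} of a word $x$ is a position with $x_j\ne c_j$. Let $e_i(x)$ be the number of errors in $X_i$. For $e=(e_1,\dots,e_k)$, write $|e|=\sum e_i$ and $\F_e=\{x\in\F':e(x)=e\}$. The heavy families $\F_e$ together contain $(1-o(1))|\F|$ words.

\begin{lemma}\label{lem:slices}
If $\F_e$ is heavy, then for all $i\le k$,
\[
2e_i\le n_i-t_i+O(\log^3n)\qquad\text{and}\qquad e_i=\rho n_i+O(\sqrt{n\log n}).
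\]
Moreover, $n_i=(1+o(1))t_i/(1-2\rho)$.
\end{lemma}

\begin{proof}
Couple $\F_e$ with itself. In expectation, all but $O(\log^3n)$ steps $j$ are good for $c_j$. At such a step at most one of the two words has an error, so they can agree only in the letter $c_j$. Counting agreements in $S_i$ gives $t_i\le n_i-2e_i+O(\log^3n)$.

At such a step we also have $|\alpha_j(c_j)-(1-\rho)|\le\sqrt{\Delta_j}$, by Pinsker's inequality. Summing over $j\in X_i$ and using the Cauchy--Schwarz inequality gives the second estimate. The two estimates yield $t_i\le(1-2\rho)n_i+o(n)$. The last claim follows, since $\sum t_i=(1-2\rho)\sum n_i$.
\end{proof}

\subsection{The final count}
Put $\rho'=\rho+n^{-1/3}$ and $\lambda'=(s-1)(1-\rho')/\rho'$. Let $y$ be a random word with independent letters, where $y_j=c_j$ with probability $1-\rho'$ and $y_j$ is a uniform other letter otherwise. Thus a given word $y$ has probability $(1-\rho')^n\lambda'^{-|e(y)|}$.

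Write $x\preceq y$ if $x$ is obtained from $y$ by correcting some errors. Let $Y$ be the set of words $y$ such that $x\preceq y$ for some $x$ in a heavy $\F_e$. For $y\in Y$, let $m_i(y)$ be the largest value of $e_i(x)$ over all such $x$, and put
\[
h(y)=\sum_im_i(y)-r-\epsilon/2.
\]
By Lemma~\ref{lem:slices}, $h(y)\le O(\log^3n)$.

With probability $1-o(1)$ we have $e_i(y)\ge\rho n_i+n^{0.6}$ for all $i$. Condition on this event and let $\F_e$ be heavy. A uniformly chosen $x\preceq y$ with $e(x)=e$ is then uniform among all words with error vector $e$. The number of these words is
\[
\prod_i\binom{n_i}{e_i}(s-1)^{e_i}\le(1+o(1))\lambda^{|e|}(1-\rho)^{-n}\prod_i(2\pi\rho(1-\rho)n_i)^{-1/2}.
\]
So $|\F_e|$ is at most $1+o(1)$ times this number times the probability that $x\preceq y$ for some $x\in\F_e$. That event forces $y\in Y$ and $e_i\le m_i(y)$ for all $i$. Summing the resulting geometric series over $e$, we obtain
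\begin{equation}\label{eq:lift}
|\F|\le(1+o(1))\,\Lambda\,(1-\rho)^{-n}\lambda^{r+\epsilon/2}\,\E\big[\mathbf 1_Y\lambda'^{\,h}\big].
\end{equation}
Here we replaced $\lambda^h$ by $\lambda'^{\,h}$. This is allowed because $1\le\lambda/\lambda'\le1+O(n^{-1/3})$ and $h\le O(\log^3n)$.

For $y\in Y$, define the non-negative integer
\[
R(y)=r+\sum_i(e_i(y)-m_i(y))=|e(y)|-h(y)-\epsilon/2.
\]
We claim that
\begin{equation}\label{eq:diam}
d(y,y')\le R(y)+R(y')+\epsilon\qquad\text{for all }y,y'\in Y.
\end{equation}
Indeed, fix $i$, and take $x\preceq y$ and $x'\preceq y'$ in $\F$ attaining $m_i(y)$ and $m_i(y')$. An agreement of $x$ and $x'$ in a letter of $S_i$ can be lost on passing to $y$ and $y'$ only at a corrected position, and that position must lie in $X_i$. So $y$ and $y'$ have at least $t_i-(e_i(y)-m_i(y))-(e_i(y')-m_i(y'))$ agreements in $S_i$. Summing over $i$ gives~\eqref{eq:diam}.

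Let $R_0=\lfloor(1/s-\eta/4)n\rfloor$ and $Y_R=\{y\in Y:R(y)\le R\}$. For $R\le R_0$ we apply Theorem~\ref{thm:AK} to $Y_R$ with $t=n-2R-\epsilon$. For $i<R$ we have $\frac{i+1}{t+2i+1}\le\frac R{n-\epsilon-1}<\frac1s$. By Fact~\ref{fact:gamma}, the largest admissible radius is therefore the best one, and $|Y_R|\le s^\epsilon V(n-\epsilon,R)$. Hence
\[
\sum_{y\in Y_{R_0}}\lambda'^{-R(y)}\le s^\epsilon\Big(1-\frac1{\lambda'}\Big)\sum_{R\ge0}\lambda'^{-R}V(n-\epsilon,R)=s^\epsilon(1-\rho')^{-(n-\epsilon)}.
\]
The contribution of $Y_{R_0}$ to $\E[\mathbf 1_Y\lambda'^{\,h}]$ is $(1-\rho')^n\lambda'^{-\epsilon/2}$ times the left side.

If $R(y)>R_0$, then either $h(y)\le-\eta n/9$ or $|e(y)|\ge(1/s-3\eta/8)n$. The second event has probability $\exp(-\Omega(n))$, so these words contribute $o(1)$. Altogether,
\[
\E\big[\mathbf 1_Y\lambda'^{\,h}\big]\le(1+o(1))\big(s(1-\rho)\lambda^{-1/2}\big)^\epsilon.
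\]
Substituting this into~\eqref{eq:lift} and comparing with~\eqref{eq:lower} proves Theorem~\ref{thm:all}.\qed

\section{Concluding remarks}

We expect that $f(n,\bt)=M(n,\bt)$ for all $s\ge3$, $n$ and $\bt$. The obstacle to extending the proof of Theorem~\ref{thm:two} is Fact~\ref{fact:shift}. Two letters can be shifted in opposite directions, but among three letters some two must move the same way on a given pair of positions, and this may decrease the size of the family.

For large $n$, a possible route to the exact value is a stability version of Theorem~\ref{thm:AK} for $t$ linear in $n$, used in the last step of Section~3. We have also left open whether products of balls are the only extremal families in Theorem~\ref{thm:two}.

\end{document}
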